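# Neutrino Portal to Observable FIMP Dark Matter with an Exchange Symmetry and an Early Matter Era

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the proposal of Cosme, Dutra, Ma, Wu and Yang that an early matter-dominated era makes Feebly Interacting Massive Particles (FIMPs) in the neutrino portal visible to indirect detection. Their calculation omits dark matter annihilation in the early Universe. Including it, we obtain a ceiling on the cross section that lies near the thermal value and falls as $D^{-3/5}$ with the entropy dilution $D$. We then show how the portal can exceed this ceiling. A discrete symmetry exchanging a Majorana dark fermion with one seesaw neutrino makes the two degenerate and the annihilation reversible. The neutrino freezes in, and half of its number becomes dark matter, independently of the dark coupling. We derive an exact identity for the yield and bound the departure from one half. For a mass of 50 GeV, Galactic cross sections from $6\times10^{-27}$ to $10^{-25}\ \mathrm{cm^3/s}$ are compatible with the observed abundance, with at most 5% of the yield lost to annihilation. Neither particle ever equilibrates with the Standard Model.

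## 1 Introduction

The particle nature of dark matter (DM) is unknown, and its production mechanism largely decides how it can be sought. A thermal relic has an annihilation rate fixed by its abundance. In the freeze-in mechanism [2, 3], DM is instead made slowly by a Standard Model (SM) plasma with which it never equilibrates. The annihilation signal of such a FIMP is usually far too faint to observe.

An early matter-dominated era (EMDE) dilutes the relics and so calls for larger couplings. Ref. [1] applied this idea to a dark fermion $\chi$ and a dark scalar $S$ coupled to the heavy neutrinos $N$ of the Type-I seesaw. For non-thermalized $N$, it found cross sections into $NN$ as large as $10^{-19}\ \mathrm{cm^3/s}$, and concluded that gamma-ray telescopes already test the scenario.

The reaction that gives this signal also operated in the early Universe, when the DM was much denser. The freeze-in conditions of Ref. [1] limit the production rate per bath particle, but not the annihilation rate per DM particle. Such re-annihilation is familiar in hidden sectors [4, 5], and dilution is known to lower the cross section required of a thermal relic [6, 7].

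In this work we obtain two results. The first is a ceiling, Eq. (4.3), which shows that a long EMDE pushes the signal of Ref. [1] out of reach. The second, and main, result is a version of the portal in which a FIMP does have an observable signal. Its abundance is bounded from both sides in Eq. (4.10), with neutrino freeze-in, annihilation, inverse annihilation and neutrino decay all included.

The closest earlier works are co-decaying [8] and impeded [9] DM. From them we take the idea of annihilation into a partner made degenerate by a symmetry, and the resulting law $\sigma v\propto v$. There the DM starts with a thermal abundance, and annihilation sets the relic density. Annihilation also sets it in the co-decay-like regime recently found for a frozen-in dark photon sector [10]. We work in the opposite regime, where annihilation removes almost nothing.

Production through a frozen-in mediator is known as sequential freeze-in [11, 12]. Refs. [13, 14] used $W$ and $Z$ decays into $N$ to tie the abundance to the lightest neutrino mass, for DM lighter than $N$. Large cross sections can also follow from late decays into DM [3, 15, 16]. Our contributions are the exchange symmetry of the portal, its use to preserve a frozen-in abundance, and the bounds that control this regime.

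Section 2 presents the model and Section 3 the cosmic history. Section 4 derives the ceiling and the relic density. Sections 5 and 6 discuss the parameter space and the signals, and Section 7 concludes.

## 2 The Model

Ref. [1] takes a Dirac $\chi$ and a complex $S$, both odd under a $\mathbb Z_2$. That symmetry also permits Majorana masses for $\chi$ and a splitting of the two components of $S$. We keep one Majorana fermion and one real scalar, as in Ref. [17], together with three heavy neutrinos. In two-component notation, the new non-kinetic terms are

$$
\mathcal L_{\rm hidden}=-\tfrac12m_S^2S^2-V(S)-\Big[\tfrac12m\,(\chi\chi+N_1N_1)+\lambda\,S\chi N_1+{\rm h.c.}\Big],\tag{2.1}
$$

$$
\mathcal L_{\rm seesaw}=-\sum_{j=2,3}\tfrac12M_jN_jN_j-\sum_{j=1}^3Y_{\alpha j}\,(L_\alpha\!\cdot\! H)\,N_j+{\rm h.c.}\tag{2.2}
$$

We take $\lambda$ real, $V$ even and $m_S>2m$, so that $S\to\chi N_1$ is prompt. Like Ref. [1], we set the Higgs portal coupling to zero.

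For $Y_{\alpha1}=0$ the theory is invariant under

$$
(\chi,S)\to-(\chi,S),\qquad (N_1,S)\to-(N_1,S),\qquad \chi\leftrightarrow N_1 .\tag{2.3}
$$

These transformations generate the dihedral group of order eight, with $(\chi,N_1)$ as a doublet. The group enforces the common mass $m$ to all orders in $\lambda$. It also forbids $S\chi N_{2,3}$ and $N_1N_{2,3}$. Its only breaking is the feeble coupling $Y_{\alpha1}$, which preserves the first transformation and leaves $\chi$ stable. The degeneracy therefore requires no tuning.

### 2.1 Type-I Seesaw

We use the Casas–Ibarra parametrization [18] with trivial orthogonal matrix, the choice made in Ref. [1]. The states $N_{2,3}$ generate the solar and atmospheric splittings, and we take them much heavier than $m$. The state $N\equiv N_1$ generates the lightest neutrino mass $m_1$. Its total squared mixing with the active neutrinos and its splitting from $\chi$ are

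$$
\theta^2=\frac{m_1}{m},\qquad m_N-m_\chi=\mathcal O(m_1).\tag{2.4}
$$

We will find $m_1\sim10^{-7}$ eV. The splitting is then negligible next to the kinetic energy of a DM particle, which is tens of eV even in a dwarf galaxy.

A Dirac $\chi$ admits the same exchange if two heavy neutrinos form a Dirac pair. That pair must generate at least the solar mass scale, which shortens its lifetime. This is our reason for choosing a Majorana $\chi$.

## 3 The Early Matter Era

We adopt the piecewise history of Ref. [1], with a constant number $g$ of relativistic degrees of freedom. Matter dominates from the temperature $T_i$ to the reheat temperature $T_r$. Its decays, into SM particles only, produce entropy below $T_e=(T_iT_r^4)^{1/5}$. The entropy density and the radiation-era Hubble rate are

$$
\mathfrak s=\frac{2\pi^2}{45}gT^3,\qquad H_{\rm RD}=\frac{\pi\sqrt g}{3\sqrt{10}}\frac{T^2}{M_P},\tag{3.1}
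$$

with $M_P=2.435\times10^{18}$ GeV. Let $\mathcal S_0$ be the final comoving entropy, and let $D(T)=\mathcal S_0/(\mathfrak s a^3)$ be the dilution still to come at temperature $T$. The four periods are:

| Period | $T\propto$ | $H/H_{\rm RD}$ | $D$ |
|---|---|---|---|
| $T>T_i$ | $a^{-1}$ | $1$ | $(T_e/T_r)^5$ |
| $T_e<T<T_i$ | $a^{-1}$ | $(T_e/T_r)^2(T_e/T)^{1/2}$ | $(T_e/T_r)^5$ |
| $T_r<T<T_e$ | $a^{-3/8}$ | $(T/T_r)^2$ | $(T/T_r)^5$ |
| $T<T_r$ | $a^{-1}$ | $1$ | $1$ |

In every period, $H$ falls at least as fast as $a^{-3/2}$, and

$$
H\le D^{2/5}H_{\rm RD}.\tag{3.2}
$$

We measure abundances by $y=na^3/\mathcal S_0$, which dilution leaves unchanged. The observed relic density corresponds to $m_{\rm DM}Y_{\rm obs}=4.37\times10^{-10}$ GeV. A subscript $r$ denotes evaluation at $T_r$.

## 4 Freeze-in Production in an Early Matter Era

We first consider the spectrum of Ref. [1], where $N$ is appreciably lighter than the DM. We then turn to the symmetric spectrum of Eq. (2.1).

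### 4.1 A Ceiling for Non-degenerate Spectra

Once annihilation is included, the DM yield obeys

$$
\dot y=G(t)-k(t)\,y^2,\qquad k=\zeta\langle\sigma v\rangle\,\mathcal S_0/a^3 .\tag{4.1}
$$

Here $G\ge0$ collects all gain terms, and $\zeta=1$ for self-conjugate DM and $1/2$ otherwise. Choose a temperature $T_*$ with two properties:

- below $T_*$, $\langle\sigma v\rangle$ is well approximated by its present s-wave value;
- the later gain is at most a fraction $f_*<1$ of the observed yield, $\int_{t_*}^\infty G\,dt\le f_*Y_{\rm obs}$.

Let $z$ solve $\dot z=-kz^2$ with $z(t_*)=y(t_*)$. The difference $\delta=y-z$ obeys $\dot\delta=G-k(y+z)\delta$, so $0\le\delta\le f_*Y_{\rm obs}$. Also $z(\infty)\le1/\int_{t_*}^\infty k\,dt$, whatever the initial abundance. Since $H\le H_*(a_*/a)^{3/2}$, Eq. (3.2) gives

$$
\int_{t_*}^\infty k\,dt\ \ge\ \frac23\,\zeta\langle\sigma v\rangle\frac{D_*\mathfrak s_*}{H_*}\ \ge\ \frac23\,\zeta\langle\sigma v\rangle\frac{\mathfrak s_*}{H_{\rm RD}(T_*)}\,D_*^{3/5}.\tag{4.2}
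$$

Requiring $y(\infty)=Y_{\rm obs}$, we obtain

$$
\boxed{\ \langle\sigma v\rangle\le\frac{2.5\times10^{-26}\ \mathrm{cm^3/s}}{2\zeta\,(1-f_*)}\,\frac{m_{\rm DM}}{10\,T_*}\left(\frac{100}{g}\right)^{1/2}D_*^{-3/5}.\ }\tag{4.3}
$$

To apply this to Ref. [1], we assume that the heavier dark particle decays promptly. Up to thermal-mass corrections, the s-channel production rate used there is a positive superposition of terms $TK_1(\sqrt s/T)$ with $\sqrt s\ge2m_{\rm DM}$. Each is integrated over $\ln T$ with weight $(a^3/H)\,|d\ln a/d\ln T|$. The first factor falls with $T$ no faster than $T^{-12}$, and the second lies between $1$ and $8/3$. For $T_*=m_{\rm DM}/10$, a point whose total production equals $Y_{\rm obs}$ therefore has

$$
f_*\le\frac83\,\frac{\int_{20}^\infty x^{10}K_1(x)\,dx}{\int_0^{20}x^{10}K_1(x)\,dx}\simeq0.02 .\tag{4.4}
$$

A cross section of $10^{-19}\ \mathrm{cm^3/s}$ thus exceeds the ceiling by more than six orders of magnitude, for any $T_i$ and $T_r$.

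Ref. [1] illustrates two histories with $T_r=10$ MeV, namely $T_i=10^3$ GeV and $T_i=10^{14}$ GeV. For $m_{\rm DM}\ge10$ GeV, their ceilings are at most about $3\times10^{-29}$ and $3\times10^{-32}\ \mathrm{cm^3/s}$. The strongest gamma-ray limit quoted there is $4\times10^{-27}\ \mathrm{cm^3/s}$.

The inverse reaction adds at most $\zeta\langle\sigma v\rangle n_{\rm eq}^2$ to the production rate, provided the neutrinos are no more abundant than in equilibrium at each energy. This delays $T_*$ only logarithmically, as in ordinary freeze-out. To evade the ceiling one needs either a late source or an inverse reaction that keeps pace with annihilation. The exchange symmetry provides the latter.

### 4.2 Reaction Rate Densities

For $m\simeq40$–$60$ GeV, the hidden sector is populated mainly by $W\to\ell N$ and $Z\to\nu N$. Inverse three-body decays of $N$ give a small addition. With Maxwell–Boltzmann statistics, the rate density is

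$$
R(T)=\sum_{X=W,Z,N}\frac{g_X\Gamma_X}{2\pi^2}\,m_X^2\,T\,K_1(m_X/T),\qquad (g_W,g_Z,g_N)=(6,3,2).\tag{4.5}
$$

The partial widths $\Gamma_{W,Z}$ and the total width $\Gamma_N$ are all proportional to $\theta^2$ and are listed in Appendix A.

We take $T_r$ of a few GeV and $T_i\gtrsim10^7$ GeV, so that $T_e\gtrsim50$ GeV. Production then peaks at $T\simeq m_W/10$, during entropy production. Writing $r=Ra^3/\mathcal S_0$, the total injected yield is

$$
P\equiv\int r\,dt=\frac83\frac{T_r^{12}}{\mathfrak s_rH_r}\int\frac{R\,dT}{T^{13}}
=\frac{90\sqrt{10}\,I}{\pi^5}\,\frac{M_PT_r^7}{g^{3/2}}\sum_X\frac{g_X\Gamma_X}{m_X^9},\tag{4.6}
$$

where $I=\int_0^\infty x^{10}K_1\,dx=2^9\,\Gamma(5)\Gamma(6)$. We have extended the integral to all temperatures. The fraction $f$ of $P$ injected after $T_r$ is about $3\times10^{-3}$ or less in our examples.

Inside the hidden sector, $\chi\chi\to NN$ and its inverse have the same cross section, by the exchange symmetry. At low velocity it is a constant (Appendix A):

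$$
\sigma=\frac{\lambda^4m^2}{8\pi m_S^4}.\tag{4.7}
$$

### 4.3 The FIMP Relic Density

As in Ref. [8], we describe $\chi$ and $N$ by Maxwell–Boltzmann distributions with a common temperature $T'$, distinct from that of the plasma. Starting from zero abundances, their yields obey

$$
\dot y_\chi=-k\,(y_\chi^2-y_N^2),\qquad
\dot y_N=r+k\,(y_\chi^2-y_N^2)-\gamma\,y_N .\tag{4.8}
$$

Here $k=\langle\sigma v\rangle\mathcal S_0/a^3$, and $\gamma\le\Gamma_N$ is the time-dilated decay rate.

The sum $u=y_\chi+y_N$ and the difference $d=y_\chi-y_N$ satisfy

$$
\dot u=r-\gamma y_N,\qquad \dot d=-2ku\,d-(r-\gamma y_N).
$$

The second equation is linear in $d$. Integrating both and adding them gives an exact identity for the final yield $Y_{\rm DM}=y_\chi(\infty)$:

$$
2Y_{\rm DM}=\int_0^\infty(r-\gamma y_N)\,\big[1-E(t)\big]\,dt,\qquad
E(t)=\exp\Big(-2\int_t^\infty ku\,dt'\Big).\tag{4.9}
$$

A neutrino added or removed at time $t$ thus changes the final DM number by $[1-E(t)]/2$. If the neutrinos are added while $E\simeq0$ and decay while $E\simeq1$, then $Y_{\rm DM}\simeq P/2$.

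We now make this quantitative. After reheating, the gas is non-relativistic and its velocities redshift as $1/a$, so $k=k_r(a_r/a)^4$. We neglect the heating by the last fraction $f$ of the source. Define

$$
C_r=\frac{Pk_r}{2H_r},\qquad \epsilon=\frac43\,C_r\,\frac{\Gamma_N}{H_r}.
$$

The number $C_r$ counts conversions per particle per Hubble time at reheating. The parameter $\epsilon$ compares the time at which conversions stop with the neutrino lifetime. For $C_r\ge1/2$ and $\epsilon\le1$, we will show that

$$
\boxed{\ 1-f-e^{-A}-\epsilon\Big(1+\ln\frac1\epsilon\Big)\ \le\ \frac{2Y_{\rm DM}}{P}\ \le\ 1,\ }\tag{4.10}
$$

where $A=C_r(1-f)\,e^{-7\Gamma_N/6H_r}\simeq C_r$. This holds for any $r\ge0$ and for any $k\ge0$ before reheating.

The upper bound follows from Eq. (4.9), since $0\le E\le1$ and $\gamma y_N\ge0$. For the lower bound, write

$$
2Y_{\rm DM}=P-\int rE\,dt-\int\gamma y_N(1-E)\,dt .\tag{4.11}
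$$

We use $t_r\le2/(3H_r)$ and, after reheating, $b(t)\equiv(a/a_r)^2=1+2H_r(t-t_r)$.

*Incomplete conversion.* Since $E$ is non-decreasing, the first integral in Eq. (4.11) is at most $P[E(t_r)+f]$. From $\dot u\ge r-\Gamma_Nu$ we have $u\ge(1-f)Pe^{-\Gamma_Nt}$ for $t\ge t_r$. On the interval $1\le b\le2$, we have $t\le7/(6H_r)$ and $\int k\,dt=k_r/(4H_r)$. Hence $E(t_r)\le e^{-A}$.

*Loss through neutrino decay.* For $t\ge2/(3H_r)$ we have $b\ge\frac32H_rt$. Using $u\le P$,

$$
1-E(t)\le2P\int_t^\infty k\,dt'=\frac{2C_r}{b}\le\frac{t_c}{t},\qquad t_c=\frac{4C_r}{3H_r}.
$$

Because $C_r\ge1/2$ implies $t_c\ge2/(3H_r)$, the bound $1-E\le\varphi(t)\equiv\min(1,t_c/t)$ holds at all times.

The function $h=\gamma y_N$ satisfies $0\le h\le\Gamma_NP$ and $\int h\,dt\le P$. Let $\varphi_0=\varphi(1/\Gamma_N)$. As $\varphi$ is non-increasing,

$$
\int h\varphi\,dt=\int h\,(\varphi-\varphi_0)\,dt+\varphi_0\!\int h\,dt
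\le\Gamma_NP\int_0^{1/\Gamma_N}\!\varphi\,dt=P\,\epsilon\Big(1+\ln\frac1\epsilon\Big).
$$

Inserting both estimates in Eq. (4.11) proves Eq. (4.10).

The later drop of $g$, at the QCD crossover, does not spoil the bound. It makes $Ha^2$ grow, which lowers $k(t)$ and can only improve the second estimate.

For $C_r\gg1$ and $\epsilon\ll1$, the relic density is therefore independent of $\lambda$. Both conditions can hold over a wide range of couplings because $\Gamma_N\ll H_r$. For $\epsilon\gg1$, conversions outlast the neutrinos and one returns to co-decay.

### 4.4 Freeze-in Conditions

Eq. (4.10) is a rigorous consequence of Eq. (4.8). We now estimate the effects that Eq. (4.8) omits, for the parameters of Section 5.

*Equilibrium with the SM.* At the peak of production, $\Gamma_W/H\sim10^{-4}$ and $n_N/n_N^{\rm eq}\sim10^{-4}$ or less. The plasma reabsorbs a similarly small fraction of the neutrinos. The hidden sector is thus far from equilibrium with the SM, and its abundance is proportional to $\theta^2$, as for any FIMP.

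*Kinetic equilibrium.* Elastic $\chi N$ scattering has cross section $2\sigma$. It maintains a common temperature for as long as conversions are fast. Later spectral distortions affect only the small loss term in Eq. (4.10).

*Number-changing reactions.* Creating extra hidden particles costs at least $2m$ of kinetic energy. The gas is far below its equilibrium density during production, so these reactions add particles and can be counted in $r$. The main ones produce an on-shell $S$. With about $10^6$ collisions per Hubble time, their Boltzmann factor $e^{-m_S/T'}$ confines them to $T'\gtrsim9$ GeV, or roughly $T\gtrsim m_W/5$. Only about 2% of $P$ is made that early. The reverse reactions scale as $n^3$ per particle and are negligible.

*Production rate.* Thermal effects suppress the mixing of light sterile neutrinos [19]. Here the thermal squared masses, of order $0.1\,T^2$, are far below $m^2$. Higgs decays add 0.3% to $P$, and we expect two-body scatterings to be comparable to the 4% from inverse decays. Since $P\propto T_r^7$, even a factor of two in $R$ would shift $T_r$ by only 10%.

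## 5 Study of the Parameter Space

We fix $m=50$ GeV, $m_S=120$ GeV and $g=85$. All numbers below are evaluations of the closed-form expressions. The sum in Eq. (4.6) is $5.9\times10^{-18}\,\theta^2\ \mathrm{GeV^{-8}}$, and $Y_{\rm DM}=P/2$ gives

$$
\Omega_\chi h^2\simeq0.12\left(\frac{m_1}{10^{-7}\ \mathrm{eV}}\right)\left(\frac{T_r}{2.3\ \mathrm{GeV}}\right)^7 .\tag{5.1}
$$

At $m_1=10^{-7}$ eV we have $\Gamma_N=4.6\times10^{-22}$ GeV and $H_r=6.7\times10^{-18}$ GeV. The mean relative velocity at reheating is $0.066$ and scales as $T_r^{8/3}$ (Appendix B). Fixing $T_r$ by the relic density, we find

$$
C_r\simeq19\,\lambda^4\left(\frac{10^{-7}\ \mathrm{eV}}{m_1}\right)^{11/21},\qquad
\epsilon\simeq1.8\times10^{-3}\,\lambda^4\left(\frac{m_1}{10^{-7}\ \mathrm{eV}}\right)^{16/21}.\tag{5.2}
$$

Three examples follow. The last column is the Milky Way cross section of Eq. (6.1).

| $m_1$ [eV] | $T_r$ [GeV] | $1/\Gamma_N$ [s] | $\lambda$ | $C_r$ | $\epsilon$ | $2Y_{\rm DM}/P$ | $\langle\sigma v\rangle$ [cm³/s] |
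|---|---|---|---|---|---|---|---|
| $10^{-7}$ | 2.3 | 0.0014 | 1.0 | 19 | 0.0018 | $\ge0.98$ | $6.3\times10^{-27}$ |
| $10^{-7}$ | 2.3 | 0.0014 | 1.4 | 73 | 0.0067 | $\ge0.95$ | $2.4\times10^{-26}$ |
| $10^{-8}$ | 3.2 | 0.014 | 2.0 | 1000 | 0.0048 | $\ge0.96$ | $1.0\times10^{-25}$ |

In each case, raising $T_r$ by less than 1% lifts the lower bound to $Y_{\rm obs}$. By continuity, some $T_r$ in that interval gives exactly the observed abundance.

The EMDE is needed for this spectrum. In a standard cosmology, Eq. (4.5) gives

$$
P=\frac{405\sqrt{10}}{8\pi^4}\frac{M_P}{g^{3/2}}\sum_X\frac{g_X\Gamma_X}{m_X^2}\simeq8\times10^{11}\,\theta^2 .\tag{5.3}
$$

The relic density would then require $m_1\simeq10^{-12}$ eV and a lifetime of about 100 s. The neutrinos, carrying as much energy as the DM, would decay hadronically during nucleosynthesis, which is strongly constrained [20].

A safe lifetime, below 0.1 s, needs $m_1\gtrsim1.4\times10^{-9}$ eV. Without dilution, this overproduces DM at least a thousandfold. At the other end, Eq. (4.10) guarantees a loss below 10% at a thermal-sized signal for $m_1\lesssim5\times10^{-7}$ eV.

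The couplings are perturbative at the scales that set the abundance. With $16\pi^2\,d\lambda/d\ln\mu=5\lambda^3$, the one-loop Landau poles of the three examples lie near $10^9$, $4\times10^5$ and $6\times10^3$ GeV. The model needs a completion below these scales.

## 6 Phenomenology

### 6.1 Prospects for Direct Detection

Any amplitude for $\chi$ to scatter on a nucleus contains two insertions of $Y_{\alpha1}$. It is therefore proportional to $\theta^2\sim10^{-18}$, and no signal is expected.

### 6.2 Indirect Detection

The reaction $\chi\chi\to NN$ resumes in galaxies. The neutrinos now decay long before they can meet again, so no inverse reaction compensates it. For a Maxwellian halo with one-dimensional dispersion $v_0$,

$$
\langle\sigma v\rangle=\frac{4\sigma v_0}{\sqrt\pi}\simeq6.3\times10^{-27}\,\frac{\mathrm{cm^3}}{\mathrm s}\;\lambda^4
\left(\frac{m}{50\ \mathrm{GeV}}\right)^2\left(\frac{120\ \mathrm{GeV}}{m_S}\right)^4\frac{v_0}{150\ \mathrm{km/s}} .\tag{6.1}
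$$

We use $v_0=150$ km/s for the Milky Way. In the cosmologies of Section 5, the ceiling (4.3) for a non-degenerate Majorana FIMP of the same mass is $(1$–$4)\times10^{-27}\ \mathrm{cm^3/s}$. The second and third examples exceed their ceilings by factors of about 20 and 30. The third also exceeds the ceiling with no dilution at all.

These rates are within the reach of existing data. Annihilation into heavy neutrinos of 10–60 GeV reproduces the Galactic Center excess for $\langle\sigma v\rangle=(0.5$–$4)\times10^{-26}\ \mathrm{cm^3/s}$ [21]. At a fixed cross section of $2.2\times10^{-26}\ \mathrm{cm^3/s}$, Ref. [22] finds a best fit with nearly equal DM and neutrino masses, 55.1 and 51.4 GeV. Our second example therefore gives a flux comparable to the observed excess, and the third gives several times more. Antiproton data probe the same range [17].

As for any cross section linear in velocity [8, 9], the signal is weaker in cold systems. For dwarf galaxies with $v_0=10$ km/s, the second example gives $1.6\times10^{-27}\ \mathrm{cm^3/s}$, below the limits of Ref. [23]. Annihilation at recombination is negligible.

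These comparisons use published analyses that assume a velocity-independent cross section. A precise limit on $\lambda$ would require a fit with the halo velocity profile, which we have not performed.

## 7 Conclusions

We have examined whether an early matter era can make neutrino portal FIMPs visible through their annihilation. When the heavy neutrino is appreciably lighter than the DM and there is no late source, a longer matter era lowers the largest allowed cross section. The large signals of Ref. [1] do not survive once early annihilation is included.

A testable FIMP does exist if an exchange symmetry relates a Majorana dark fermion to one seesaw neutrino. The two share the frozen-in number equally and stop converting before the neutrino decays. The abundance is then set by $m_1T_r^7$, while the signal is set independently by $\lambda$. Within the Boltzmann equations (4.8), we proved that the yield is half the injected number, up to the explicit error in Eq. (4.10).

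For a mass of 50 GeV, this allows Galactic cross sections at and above the thermal value. The scenario also requires an effectively massless lightest neutrino, so it can be tested both by gamma-ray observations and by measurements of the absolute neutrino mass scale.

## A Squared Amplitudes and Decay Widths

The conversion $\chi\chi\to NN$ proceeds by $S$ exchange in the $t$ and $u$ channels. At threshold, $t=u=0$ and $\bar u_{s'}u_s=2m\,\delta_{s's}$. Up to a phase,

$$
\mathcal M=\frac{4\lambda^2m^2}{m_S^2}\,\big(\delta_{s_1s_3}\delta_{s_2s_4}-\delta_{s_1s_4}\delta_{s_2s_3}\big).\tag{A.1}
$$

The spin average is $\overline{|\mathcal M|^2}=16\lambda^4m^4/m_S^4$. For equal masses and identical final particles, $\sigma=\frac12\overline{|\mathcal M|^2}/(16\pi s)$, which at $s=4m^2$ is Eq. (4.7).

In $\chi N\to\chi N$, the s-channel amplitude vanishes at threshold. The exchange diagram gives the same spin average without the factor $1/2$, and hence the cross section $2\sigma$.

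With $\rho_V=m^2/m_V^2$, the flavor-summed widths for $W^+\to\ell^+N$ and $Z\to\nu N$ are

$$
\Gamma_V=\theta^2\,\frac{G_Fm_V^3}{6\sqrt2\,\pi}\,(1-\rho_V)^2\Big(1+\frac{\rho_V}{2}\Big).\tag{A.2}
$$

At $m=50$ GeV, $\Gamma_W=0.102\,\theta^2$ GeV and $\Gamma_Z=0.187\,\theta^2$ GeV.

Summing the three-body widths of a Majorana neutrino [24] over massless final states gives

$$
\Gamma_N\simeq12.4\,\eta\,\frac{G_F^2m^5}{96\pi^3}\,\theta^2\simeq2.3\times10^{-4}\,\theta^2\ \mathrm{GeV}.\tag{A.3}
$$

The coefficient $12.4$ consists of $9$ from charged currents, $3.65$ from neutral currents and $-0.29$ from interference. The factor $\eta\simeq1+\frac35\rho_V+\frac25\rho_V^2\simeq1.3$ accounts for the gauge boson propagators. The $W$, $Z$ and $N$ terms in the sum of Eq. (4.6) are then $4.37$, $1.28$ and $0.24$, in units of $10^{-18}\theta^2\ \mathrm{GeV^{-8}}$.

## B Evolution of the Hidden Sector Velocity

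In the rest frame of a parent $X$, the neutrino has momentum $p_X=(m_X^2-m^2)/(2m_X)$ and energy $E_X=(m_X^2+m^2)/(2m_X)$. Inverse decays are the case $m_X=m$.

Decaying parents have mean squared momentum $3m_XT\,K_2(x)/K_1(x)$, with $x=m_X/T$. Boosting an isotropic decay, we find that the injected neutrinos have

$$
\langle p^2\rangle=p_X^2+(3E_X^2+p_X^2)\,\frac{K_2(x)}{xK_1(x)} .\tag{B.1}
$$

In the non-relativistic approximation, collisions among equal masses conserve the total $p^2$. Expansion reduces it by $(T_r/T)^{16/3}$ between injection and reheating. Averaging with the production weight $x^{10}K_1(x)/I$ gives

$$
\langle p^2\rangle_r=J\sum_Xw_X\left(\frac{T_r}{m_X}\right)^{16/3}\Big(\frac{43}{3}p_X^2+3E_X^2\Big),\qquad
J=\frac{2^{40/3}\,\Gamma(\frac{20}{3})\,\Gamma(\frac{26}{3})}{I}\simeq5.4\times10^4 .\tag{B.2}
$$

Here $w_X$ is the fraction of $P$ due to $X$, and we used

$$
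\int_0^\infty x^{\mu-1}K_\nu(x)\,dx=2^{\mu-2}\,\Gamma\Big(\frac{\mu-\nu}{2}\Big)\Gamma\Big(\frac{\mu+\nu}{2}\Big).
$$

For $m=50$ GeV, Eq. (B.2) gives $\langle p^2\rangle_r=1.08\times10^9\,(T_r/m_W)^{16/3}\ \mathrm{GeV^2}$. The mean relative velocity is $4\langle p^2\rangle^{1/2}/(\sqrt{3\pi}\,m)$, which equals $0.066$ at $T_r=2.3$ GeV.

We estimate the relativistic corrections to $\langle p^2\rangle_r$ at 10–20%. They affect $C_r$ and $\epsilon$, but not the leading yield $P/2$.

## References

1. C. Cosme, M. Dutra, T. Ma, Y. Wu and L. Yang, JHEP 03 (2021) 026, arXiv:2003.01723.
2. J. McDonald, hep-ph/0106249.
3. L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, arXiv:0911.1120.
4. C. Cheung, G. Elor, L. J. Hall and P. Kumar, arXiv:1010.0022.
5. X. Chu, T. Hambye and M. H. G. Tytgat, arXiv:1112.0493.
6. G. F. Giudice, E. W. Kolb and A. Riotto, hep-ph/0005123.
7. G. B. Gelmini and P. Gondolo, hep-ph/0602230.
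8. J. A. Dror, E. Kuflik and W. H. Ng, arXiv:1607.03110.
9. J. Kopp, J. Liu, T. R. Slatyer, X.-P. Wang and W. Xue, arXiv:1609.02147.
10. *Phase-space relic density for a secluded dark sector with no large mass hierarchy*, arXiv:2612.15642.
11. G. Bélanger, C. Delaunay, A. Pukhov and B. Zaldivar, arXiv:2005.06294.
12. S. Chatterjee and A. Hryczuk, arXiv:2604.14688.
13. R. Coy, A. Gupta and T. Hambye, arXiv:2104.00042.
14. *A closer look at the seesaw-dark matter correspondence*, arXiv:2211.05091.
15. T. Moroi and L. Randall, hep-ph/9906527.
16. C. Hoskinson, P. Sandick and B. Shams Es Haghi, arXiv:2609.17672.
17. B. Batell, T. Han and B. Shams Es Haghi, arXiv:1704.08708.
18. J. A. Casas and A. Ibarra, hep-ph/0103065.
19. *Thermal effects in freeze-in neutrino dark matter production*, arXiv:2308.01341.
20. M. Kawasaki, K. Kohri, T. Moroi and Y. Takaesu, arXiv:1709.01211.
21. Y.-L. Tang and S.-h. Zhu, arXiv:1512.02899.
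22. M. G. Folgado, G. A. Gómez-Vargas, N. Rius and R. Ruiz de Austri, arXiv:1803.08934.
23. M. D. Campos, F. S. Queiroz, C. E. Yaguna and C. Weniger, arXiv:1702.06145.
24. K. Bondarenko, A. Boyarsky, D. Gorbunov and O. Ruchayskiy, arXiv:1805.08567.
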